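\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\DD}{\mathsf D}
\newcommand{\Gr}{G^{\mathrm{reg}}}

\begin{document}
\title{\bf A priori estimates without energy bounds for critical Dirac equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $D_g\psi=H|\psi|\psi$ on a closed spin three-manifold with invertible Dirac operator, such as the round sphere. The solutions that are first positive eigenspinors for their own weight $H|\psi|$ play the role of the positive solutions of the scalar curvature equation. We prove that their critical mass is bounded in terms of the manifold and $C^2$ bounds on $H>0$ alone. Each of them is, up to a bounded error, a sum of boundedly many well separated ground-state bubbles.

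We then determine necessary conditions for blow-up at any number of points. A matrix built from $\Delta H$, the Green function and the mass endomorphism must be nonnegative, and it is singular exactly when the weak limit is zero. This gives compactness theorems with no energy assumption. We also prove a Liouville theorem of Caffarelli--Gidas--Spruck type on $\R^3$ that assumes neither finite energy nor a growth bound.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension three whose Dirac operator $D_g$ is invertible. The model case is the round sphere $\mathbb S^3$. This paper concerns the equation
\begin{equation}\label{eq:main}
D_g\psi=H|\psi|\psi\qquad\text{on }M,
\end{equation}
where $H$ is a positive function. The critical mass $\int_M|\psi|^3$ is conformally invariant, and the embedding $H^{1/2}\hookrightarrow L^3$ is not compact. For $H\equiv1$, \eqref{eq:main} is the spinorial Yamabe equation \cite{Amm}. On $\R^3$ it is solved by the translates of the ground-state bubbles
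\begin{equation}\label{eq:bubble}
U_{\lambda,\zeta}(y)=\frac{3\lambda\,(\lambda-y)\cdot\zeta}{(\lambda^2+|y|^2)^{3/2}},
\qquad |U_{\lambda,\zeta}|=\frac{3\lambda}{\lambda^2+|y|^2},\qquad \lambda>0,\ |\zeta|=1,
\end{equation}
which have mass $E_0=27\pi^2/4$.

The existing blow-up theory starts from a bound on the mass. Isobe \cite{I11} decomposed Palais--Smale sequences into finite-energy entire solutions, and Borrelli, Malchiodi and Wu \cite{BMW} showed that those of least mass are the bubbles. On $\mathbb S^n$, Li and Tang \cite{LT} analyzed sequences whose mass is asymptotically at most that of one bubble at a maximum of $H$. They proved that blow-up is then isolated simple, obtained compactness slightly above this threshold, and pointed to higher levels and interacting bubbles as the next problem. Xu \cite{Xu} studied the energy gap above the ground state and obtained compactness in a range of energies below two bubbles. Examples of noncompactness are given in \cite{ISX,WX}.

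The scalar theory needs no energy bound. Caffarelli, Gidas and Spruck \cite{CGS} classified all positive entire solutions. In low dimensions, Schoen \cite{Sch}, Schoen and Zhang \cite{SZ}, Y.~Y.~Li \cite{Li95,Li96} and Li and Zhu \cite{LZ} proved that the energy of positive solutions is bounded a priori, and described how they can blow up. No such bound holds for all solutions of \eqref{eq:main}, as the eigenspinors of constant length on a flat torus show; see \cite{WX}. A substitute for positivity is needed. A scalar solution has one sign exactly when it is a first eigenfunction for its own weight, and this condition makes sense for spinors.

\begin{defn}[Index]\label{def:index}
Let $\psi$ solve \eqref{eq:main}, and put $V=H|\psi|$ and $\G=D_g^{-1}$. For bounded spinors $\phi$ set
\[
Q(\phi)=\int V|\phi|^2-\int\bigl(V\phi,\G(V\phi)\bigr).
\]
The index of $\psi$ is the number of eigenvalues $\nu\in(0,1)$ of $D_g\phi=\nu V\phi$, counted with quaternionic multiplicity. Equivalently, it is the largest quaternionic dimension of a subspace on which $Q$ is negative definite. A solution of $D\psi=|\psi|\psi$ on $\R^3$ has index zero if $Q(\phi)\ge0$ for all bounded compactly supported $\phi$, where $\G$ is convolution with the fundamental solution.
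\end{defn}

The equivalence is the min-max principle for the compact operator $V^{1/2}\G V^{1/2}$. Index zero means that $\psi$ is a first positive eigenspinor of the possibly degenerate metric $V^2g$. The minimizers of \cite{Amm} have index zero, and so do the three-dimensional blow-up sequences of \cite{LT} (Remark~\ref{rem:LT}). This index is not the Morse index of the nonlinear problem, on which we assume nothing.

Our first result is the Liouville theorem.

\begin{thm}\label{thm:liouville}
Let $\psi\in L^3_{\mathrm{loc}}(\R^3)$ be a nonzero solution of $D\psi=|\psi|\psi$ of index zero. Then $\psi$ is a translate of a bubble \eqref{eq:bubble}.
\end{thm}

The main result is the following a priori estimate. We write $\mathcal H_A$ for the set of $H\in C^2(M)$ with $H\ge A^{-1}$ and $\|H\|_{C^2}\le A$.

\begin{thm}\label{thm:apriori}
Let $A\ge1$.
\begin{enumerate}[(i)]
\item There are $C,\delta>0$, depending only on $(M,g)$ and $A$, such that every solution of \eqref{eq:main} of index zero with $H\in\mathcal H_A$ satisfies
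\[
\int_M|\psi|^3\,dv_g\le C .
\]
More precisely, there are points $x_1,\dots,x_k$, $k\ge0$, at mutual distances at least $\delta$, such that with $\lambda_j=3/V(x_j)$,
\begin{equation}\label{eq:profile}
\Bigl|\,|\psi(x)|-\sum_{j=1}^k\frac{3\lambda_j}{H(x_j)\bigl(\lambda_j^2+d(x,x_j)^2\bigr)}\Bigr|\le C\qquad\text{on }M.
\end{equation}
\item Let $\psi_i$ be solutions with coefficients $H_i\in\mathcal H_A$ and index at most $J$. Along a subsequence, there is a set $F$ of at most $J$ points such that the mass of $\psi_i$ is bounded on every compact subset of $M\setminus F$.
\end{enumerate}
\end{thm}

In particular, $\lambda_1^+\operatorname{Vol}^{1/3}$ is bounded on the metrics conformal to $g$ that carry a first positive eigenspinor of constant length. It is unbounded on the whole conformal class \cite{AJ}.

Next we locate the blow-up points. Let $G(x,y)$ be the kernel of $\G$, and let $m:M\to\R$ be the constant term of its expansion on the diagonal, defined in Section~\ref{ss:charts}. It represents the mass endomorphism of \cite{AHM}. With $\Delta=\operatorname{div}\nabla$, put
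\[
\mu_H=m+\frac{\Delta_gH}{64\,H}.
\]
For a finite set $S=\{p_1,\dots,p_k\}$ define a symmetric operator on $\bigoplus_j\Sigma_{p_j}M$ by
\[
(\M z)_j=-\mu_H(p_j)z_j-\sum_{l\ne j}G(p_j,p_l)z_l .
\]

\begin{thm}\label{thm:blowup}
Let $H_i\to H>0$ in $C^2(M)$, and let $\psi_i$ be solutions of index zero with coefficients $H_i$ and $\|\psi_i\|_{L^\infty}\to\infty$. Along a subsequence, there are a finite set $S=\{p_1,\dots,p_k\}\ne\varnothing$ and a solution $\psi_0$ of \eqref{eq:main} with the following properties.
\begin{enumerate}[(i)]
\item $\psi_i\to\psi_0$ in $C^1_{\mathrm{loc}}(M\setminus S)$, and
$H_i^3|\psi_i|^3dv_g\rightharpoonup H^3|\psi_0|^3dv_g+E_0\sum_j\delta_{p_j}$.
\item At each $p_j$ we have $\nabla H=0$, $\psi_0=0$ and $\nabla\psi_0=0$.
\item $\M\ge0$, and $\M$ is singular if and only if $\psi_0\equiv0$.
\end{enumerate}
\end{thm}

This is the counterpart of the matrix condition found by Y.~Y.~Li \cite{Li96} on $\mathbb S^4$. On $\mathbb S^3$ we have $m=0$ and $|G(p,q)|=(4\pi|p-q|^2)^{-1}$, with the chordal distance. Thus $\Delta H\le0$ on $S$, and any two blow-up points satisfy
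\[
\frac{\Delta H(p)}{H(p)}\cdot\frac{\Delta H(q)}{H(q)}\ge\frac{256}{\pi^2|p-q|^4}.
\]

\begin{cor}\label{cor:compact}
Let $H\in C^2(M)$ be positive.
\begin{enumerate}[(i)]
\item If $\mu_H>0$ at every critical point of $H$, the solutions of index zero are bounded in $L^\infty$, uniformly for coefficients in a $C^2$ neighborhood of $H$.
\item Let $M=\mathbb S^3$, and assume that $\Delta H\ge0$ at every critical point of $H$. Then in Theorem~\ref{thm:blowup} we have $k=1$ and $\psi_0\equiv0$.
\item In the situation of (ii), let $\widehat H$ be sufficiently $C^2$-close to $H$, with $\Delta\widehat H\ne0$ at all its critical points. Then the solutions of index zero with coefficient $\widehat H$ are bounded in $L^\infty$.
\end{enumerate}
\end{cor}

For $H\equiv1$, part (i) says that positive mass implies compactness, as in Schoen's theory. It applies to $\R P^3$ with one of its two spin structures \cite{AHM}. Parts (ii) and (iii) apply when $H$ is constant, or when its Hessian vanishes at its critical points.

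Three questions are left open. We do not treat higher dimensions. For positive index we do not bound the mass near the set $F$. Finally, we do not exclude in general that bubbles form at multiple zeros of a nonzero limit $\psi_0$, a possibility that is absent for positive scalar solutions.

The overall scheme of selecting concentration points and ruling out close pairs is Schoen's. We select critical points as in Druet and Laurain \cite{DL}, use the doubling argument of \cite{PQS}, and prove a weighted estimate in the manner of Chen and Lin \cite{CL} and Marques \cite{Mar}. These scalar arguments rely on the Harnack inequality and the maximum principle, which we replace by two uses of the form $Q$.

First, a test spinor built from a twistor spinor turns Hijazi's identity \cite{Hij} into a Hardy inequality. A logarithmic cutoff, as in \cite{FCS}, then classifies the blow-up limits. Twistor spinors were used by Qiu, Shi and Wu \cite{QSW} to bound eigenvalues on conformal spheres. In dimension three they separate the two signs of the spectrum under an additional curvature assumption; our test spinor detects the positive sign directly.

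Second, we show that two nearby bubbles always make $Q$ negative. The difficulty is that a bubble may sit at a zero of a much larger background. The background then contributes a term that can exceed the interaction of the bubbles. In dimension three this term has a favorable sign, because the weight $|\psi|$ is a convex function of $\psi$.

Section~\ref{s:prelim} contains the preliminaries, and Section~\ref{s:local} the analysis near one concentration point. Theorems~\ref{thm:liouville}, \ref{thm:apriori} and~\ref{thm:blowup} are proved in Sections~\ref{s:one}, \ref{s:two} and~\ref{s:three}. The last section also contains the proof of Corollary~\ref{cor:compact}.

\section{Preliminaries}\label{s:prelim}

\subsection{Spinors and the Green function}

We identify spinors on $\R^3$ with quaternions, and vectors with imaginary quaternions acting on the left. The real inner product is $(\phi,\psi)=\operatorname{Re}(\bar\phi\psi)$, so that $(X\cdot\phi,\phi)=0$ for every vector $X$. The operator $D=\sum e_j\partial_j$ has the fundamental solution $\Gamma(y)=-y/(4\pi|y|^3)$. On $M$, the spinor bundle is a quaternionic line bundle, and right multiplication by quaternions commutes with $D_g$. Writing $Q(\cdot,\cdot)$ for the polarization of $Q$, we have
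\begin{equation}\label{eq:quat}
Q(\phi q)=|q|^2Q(\phi),\qquad Q(\phi,\phi q)=(\operatorname{Re}q)\,Q(\phi).
\end{equation}
On $M$ we also have $Q(\psi,\cdot)=0$, since $\G(V\psi)=\psi$.

The inverse $\G$ is a classical pseudodifferential operator of order $-1$. Hence
\begin{equation}\label{eq:green}
\|\G\eta\|_{3}\le C\|\eta\|_{3/2},\qquad |G(x,y)|+d(x,y)|\nabla G(x,y)|\le C\,d(x,y)^{-2},
\end{equation}
and in normal coordinates the leading part of $G$ is $\Gamma$. Here $\|\cdot\|_p$ is the $L^p$ norm.

Solutions in $L^3_{\mathrm{loc}}$ are locally bounded \cite[Lemma~3.1]{LT}. The map $N(v)=|v|v$ has a Lipschitz derivative, with $|N'(v)|=2|v|$. So solutions lie in $W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$, and bounded families are locally precompact in $C^1$. If $r|\psi|$ is bounded on a ball of radius $r$, then $r|\nabla\psi|\le C\sup|\psi|$ on the half ball. Isolated singularities of bounded solutions are removable.

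\subsection{Conformal covariance and adapted charts}\label{ss:charts}

Under $g\mapsto e^{2f}g$, the substitution $(\psi,V,\phi)\mapsto e^{-f}(\psi,V,\phi)$ preserves \eqref{eq:main} and $Q$. Let $X_t=(M,t^{-2}g)$ for $0<t\le1$, always with $H\in\mathcal H_A$ relative to $g$. Let $X_0=\R^3$ with $H\equiv1$. A solution $\psi$ on $X_t$ gives the solution $s\psi$ on $X_{st}$, which we call its dilation by $1/s$. The constants in \eqref{eq:green} do not depend on $t$.

We shall use a local and slightly weaker form of the index condition. A solution on $X_t$ \emph{satisfies (S) in $\Omega$} if
\begin{equation}\tag{S}
Q(\phi)\ge-At^2\|V\phi\|_1^2\qquad\text{for all bounded $\phi$ with compact support in }\Omega .
\end{equation}
This condition is invariant under dilations.

For $x\in M$ choose $f_x$, depending smoothly on $x$, with $f_x(x)=0$, $df_x(x)=0$ and Hessian at $x$ equal to the Schouten tensor. In dimension three, the curvature of $g_x=e^{2f_x}g$ then vanishes at $x$. So $g_x=\delta+O(|y|^3)$ in its normal coordinates $y$. After a constant rescaling of $g$, these coordinates are defined on $B_2$.

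Trivialize the spinor bundle by the Bourguignon--Gauduchon frame \cite{AGHM}, and multiply spinors by the square root of the volume density. Then $Q$ keeps its form, with Lebesgue measure. We call this the \emph{adapted chart} at $x$. On $X_t$ we use its dilation, defined on $B_{2/t}$, and on $X_0$ we use a translation. In an adapted chart the Dirac operator is
\begin{equation}\label{eq:B}
\DD=D+B,\qquad B=\sum B^j\partial_j+B^0,\qquad |B^j|\le Ct^3|y|^3,\quad |\nabla B^j|+|B^0|\le Ct^3|y|^2 .
\end{equation}
Let $u$ be the representative of $H(x)\psi$. It satisfies
\begin{equation}\label{eq:chart}
\DD u=h|u|u,\qquad V=h|u|,\qquad h(0)=1,\quad|\nabla h|\le Ct,\quad|\nabla^2h|\le Ct^2,
\end{equation}
and $h$ has the same $2$-jet at $0$ as $H/H(x)$. Moreover, $|u|=H(x)|\psi|(1+O(t^2|y|^2))$ and $|y|=d(x,\cdot)(1+O(t^2|y|^2))$. If $x$ is a critical point of $|\psi|^2$, then $0$ is a critical point of $|u|^2$.

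Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and let $\Gr=G(\cdot,0)-\chi\Gamma$. Then
\begin{equation}\label{eq:Gr}
\DD\Gr=-\nabla\chi\cdot\Gamma-B(\chi\Gamma).
\end{equation}
The right side is bounded and supported in $B_1$. Hence $\Gr$ is bounded in $L^3(X_t)$ and in $C^{1/2}(B_1)$, uniformly in $x$ and $t$. We set
\[
m(x)=(\Gr(0)\zeta,\zeta),\qquad|\zeta|=1 .
\]
By quaternionic linearity this does not depend on $\zeta$, and it is continuous in $x$. On $X_t$, both $m$ and $\mu_H$ are multiplied by $t^2$.

\subsection{The linearized equation}

Let $U=U_{1,\zeta}$, $\dot U=\partial_\lambda U_{\lambda,\zeta}|_{\lambda=1}$ and $L=D-N'(U)$. By the nondegeneracy theorem of Isobe \cite[Proposition~5.1]{I13}, see also \cite[Section~3]{Xu}, the kernel of $L$ in $\dot H^{1/2}(\R^3)$ is spanned by $\dot U$, the $\partial_jU$, and the $Uq$ with $q$ imaginary. We need a version that allows growth.

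\begin{lem}\label{lem:linear}
Let $v\in\R^3$, and let $c\in C^1(\R^3)$ satisfy
\[
Lc=(v\cdot z)N(U),\qquad|c|\le C(1+|z|)^{1/2},\qquad c(0)=0,\qquad\nabla(c,U)(0)=0 .
\]
Then $v=0$ and $c=0$.
\end{lem}

\begin{proof}
Pair the equation with $\partial_jU=O(|z|^{-3})$ on $B_R$. The boundary term is $O(R^{-1/2})$, so $0=\frac13\int(v\cdot z)\partial_j|U|^3=-\frac13E_0v_j$. Thus $v=0$ and $Dc=O(|z|^{-3/2})$. The spinor $c-\Gamma*Dc$ is harmonic with sublinear growth, so $c=c_\infty+O(|z|^{-1/2})$ for a constant $c_\infty$.

The kernel elements $Uq$ and $\dot U$ are equal to $12\pi\Gamma\zeta q+O(|z|^{-3})$, with $q$ imaginary and $q=1$ respectively. Green's formula on $B_R$ gives $(c_\infty,\zeta q)=0$ for all these $q$, so $c_\infty=0$. Now $Dc=O(|z|^{-5/2})$ belongs to $L^{3/2}$, and $c=\Gamma*Dc\in\dot H^{1/2}$. Hence $c=\alpha\dot U+Uq+\xi\cdot\nabla U$. Finally, $\nabla(c,U)(0)=-18\xi$ gives $\xi=0$, and then $c(0)=3\zeta(q-\alpha)$ gives $q=\alpha=0$.
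\end{proof}

\section{Local blow-up analysis}\label{s:local}

\subsection{A Liouville lemma}

\begin{lem}\label{lem:liouville}
Let $\psi$ be a nonzero solution of index zero on $\R^3$. Let $Z$ be a possibly empty set whose points are at mutual distances at least $\frac12$. If $\psi$ is bounded outside $\bigcup_{z\in Z}B_{1/8}(z)$, then $\psi$ is a translate of a bubble.
\end{lem}

\begin{proof}
Let $V=|\psi|$, and fix a unit constant spinor $\zeta$.

\emph{Step 1: growth of $V$.} Take $\phi=(1-x/R)\zeta$ on $B_R$ and $\phi=0$ elsewhere. The vectors $x$, $x-y$, $y$ are coplanar, so for $x,y\in B_R$,
\[
(\phi(x),\Gamma(x-y)\phi(y))=\frac1{4\pi R|x-y|}\ge\frac1{8\pi R^2}.
\]
Since $|\phi|^2\le2$, the inequality $Q(\phi)\ge0$ gives
\begin{equation}\label{eq:morrey}
\int_{B_R}V\le16\pi R^2 .
\end{equation}

\emph{Step 2: a Hardy inequality.} Let $\theta$ be a Lipschitz function with compact support, and put
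\[
\beta=\theta V^{3/2},\qquad\eta=V\beta\zeta+\nabla\beta\cdot\zeta .
\]
Since $\Gamma*(\nabla\beta\cdot\zeta)=\beta\zeta$ and $(\zeta,\Gamma\zeta)=0$, we have $\int(\eta,\Gamma*\eta)=2\int V\beta^2$. Apply $Q\ge0$ to $\phi=V^{-1}\eta\,1_{\{V>\varepsilon\}}$ and let $\varepsilon\to0$. This gives $2\int V\beta^2\le\int_{\{V>0\}}|\eta|^2/V$, that is,
\[
\int\theta^2V^4\le\int\bigl|V\nabla\theta+\tfrac32\theta\nabla V\bigr|^2 .
\]
On the other hand, $-\Delta\psi=V^2\psi+\nabla V\cdot\psi$. Pairing with $\theta^2\psi$ yields
\[
\int\theta^2(|\nabla\psi|^2-V^4)=-2\int\theta V\,\nabla\theta\cdot\nabla V .
\]
We use this to eliminate the mixed term, and obtain
\begin{equation}\label{eq:hardy}
\frac32\int\theta^2\Bigl(|\nabla\psi|^2-\frac13V^4-\frac32|\nabla V|^2\Bigr)\le\int V^2|\nabla\theta|^2 .
\end{equation}
Let $P_j=\partial_j+\frac13e_jD$ be the twistor operator. We have $|P\psi|^2=|\nabla\psi|^2-\frac13V^4$. Where $V>0$, put $Y_j=(\partial_jV+\frac13e_j\nabla V)\cdot\psi/V$. Then $|Y|^2=\frac23|\nabla V|^2$ and $(P\psi,Y)=|\nabla V|^2$. So the bracket in \eqref{eq:hardy} equals
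\[
\bigl|P\psi-\tfrac32Y\bigr|^2=V^3\,|P(V^{-3/2}\psi)|^2 .
\]
It vanishes almost everywhere on $\{V=0\}$.

\emph{Step 3: the cutoff.} Choose a $2$-Lipschitz map $\Pi$ that collapses each $B_{1/8}(z)$ to $z$, preserves each $B_{1/4}(z)$, and is the identity elsewhere. Let $\theta_R$ be $1$ on $B_R$, $0$ outside $B_{R^2}$, and $2-\log|x|/\log R$ in between. Take $\theta=\theta_R\circ\Pi$. Then $V\le C$ where $\nabla\theta\neq0$, and $|\nabla\theta|\le C/(|x|\log R)$. By \eqref{eq:morrey}, the right side of \eqref{eq:hardy} is $O(1/\log R)$. Hence $\tau=V^{-3/2}\psi$ is a twistor spinor on $\{V>0\}$.

On a component of this set, $\tau=\tau_0+x\cdot\tau_1$ with constant $\tau_0,\tau_1$. Since $|\tau|=V^{-1/2}$ stays finite at finite points, the component has no boundary and is all of $\R^3$. A nonzero constant is not a solution, so $\tau_1\ne0$. Splitting $\tau_0\tau_1^{-1}$ into real and imaginary parts, we find, after a translation,
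\[
\psi=\frac{\tau}{|\tau|^3}=\frac{\kappa\,(\lambda-x)\cdot\zeta'}{(\lambda^2+|x|^2)^{3/2}},\qquad\kappa>0,\quad\lambda\in\R\setminus\{0\},\quad|\zeta'|=1 .
\]
This spinor satisfies $D\psi=3\lambda(\lambda^2+|x|^2)^{-1}\psi$. The equation therefore forces $\kappa=3\lambda$.
\end{proof}

\subsection{Blow-up rescaling}

For the rest of this section, $\psi_i$ is a solution on $X_{t_i}$, and $u_i$, $h_i$ are its representatives in the adapted chart at a point $x_i$. We pass to subsequences freely.

\begin{lem}\label{lem:limit}
Assume that $t_i\to0$, and that (S) holds in $B(x_i,r_i)$ with $r_i\to\infty$. Let $Z\subset\R^3$ be locally finite, and let $u_i$ be locally uniformly bounded on $\R^3\setminus Z$. Then $u_i\to u$ in $C^1_{\mathrm{loc}}(\R^3\setminus Z)$. If $u$ is bounded near each point of $Z$, it is a solution of index zero on $\R^3$.
\end{lem}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:chart}, $u$ solves $Du=|u|u$, and the points of $Z$ are removable. The Green kernels converge to $\Gamma$ off the diagonal and are dominated by \eqref{eq:green}. So (S) gives $Q(\phi)\ge0$ in the limit when $\phi$ is supported away from $Z$. The general case follows by deleting small balls around $Z$.
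\end{proof}

If $x_i$ is a critical point of $|\psi_i|^2$ and $u_i(0)\ne0$, we put
\[
\lambda_i=\frac3{|u_i(0)|},\quad\zeta_i=\frac{u_i(0)}{|u_i(0)|},\quad a_i=U_{\lambda_i,\zeta_i},\quad b_i=u_i-a_i,\quad\sigma_i(y)=\lambda_i+|y| .
\]
Then $b_i(0)=0$ and $\nabla(a_i,b_i)(0)=0$.

\begin{defn}[Single bubble]\label{def:single}
The sequence has a single bubble at $x_i$ if $\lambda_i\to0$ and there are $s\in(0,1]$ and $C$, independent of $i$, such that
\begin{equation}\label{eq:single}
|b_i|\le C\sigma_i^{1/2}\ \text{ on }B_s,\qquad|\nabla h_i(0)|\le C\lambda_i^{1/2}.
\end{equation}
\end{defn}

In that case, every limit of $u_i$ on $B_s\setminus\{0\}$ is $O(|y|^{1/2})$, and so vanishes at the origin.

\subsection{Isolated blow-up points}

\begin{lem}\label{lem:neck}
There is an absolute constant $\varepsilon_0>0$ with the following property. Assume that $\lambda_i\to0$ and $\lambda_iu_i(\lambda_i\,\cdot)\to U$ in $C^1_{\mathrm{loc}}(\R^3)$. Assume also that, for some fixed $R$ and $s\le1$,
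\[
|y|\,|u_i(y)|\le\varepsilon_0\qquad\text{for }R\lambda_i\le|y|\le s .
\]
Then \eqref{eq:single} holds.
\end{lem}

\begin{proof}
We drop the index. Suppose that
\[
\Lambda=\max_{\overline B_s}\sigma^{-1/2}|b|+\lambda^{-1/2}|\nabla h(0)|\longrightarrow\infty .
\]
The remainder satisfies
\begin{equation}\label{eq:b}
\DD b=Wb+(h-1)N(a)-Ba,\qquad W=h\int_0^1N'(a+\tau b)\,d\tau .
\end{equation}
Here $|W|\le2h\max\{|a|,|u|\}$, $|Ba|\le C\lambda$, and $h-1=\nabla h(0)\cdot y+O(|y|^2)$.

Put $c_i(z)=\Lambda^{-1}\lambda^{-1/2}b(\lambda z)$ and $v_i=\Lambda^{-1}\lambda^{-1/2}\nabla h(0)$. Then $|c_i|\le(1+|z|)^{1/2}$ and $|v_i|\le1$. The rescaled potential $\lambda W(\lambda z)$ is locally uniformly Lipschitz and converges to $N'(U)$. By \eqref{eq:b} and Schauder estimates, $(c_i,v_i)$ converges in $C^1_{\mathrm{loc}}$ to a pair satisfying the hypotheses of Lemma~\ref{lem:linear}. The limit is therefore zero.

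Let $y_i$ attain the maximum in $\Lambda$, and let $r=|y_i|$. By the previous paragraph, $r/\lambda\to\infty$ and $|b(y_i)|=(1+o(1))\Lambda r^{1/2}$. Since $b$ is bounded away from the origin, $r\to0$.

Now put $c_i(z)=\Lambda^{-1}r^{-1/2}b(rz)$. On compact subsets of $\R^3\setminus\{0\}$, the last two terms of \eqref{eq:b} contribute
\[
O\bigl((\lambda/r)^{5/2}+\Lambda^{-1}\lambda^2r^{-3/2}+\lambda\bigr)=o(1)
\]
to the equation for $c_i$. Hence $c_i$ converges there locally uniformly to some $c$ with
\[
|c|\le|z|^{1/2},\qquad|Dc|\le2\varepsilon_0|z|^{-1/2},\qquad\max_{|z|=1}|c|=1 .
\]
The integral $\int(\Gamma(z-y)-\Gamma(-y))Dc(y)\,dy$ is bounded by $C_1\varepsilon_0|z|^{1/2}$, with $C_1$ absolute. It differs from $c$ by an entire harmonic spinor of size $O(|z|^{1/2})$, which must be zero. Thus $1\le C_1\varepsilon_0$. This is false for $\varepsilon_0=1/(2C_1)$.
\end{proof}

\begin{prop}\label{prop:isolated}
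Let $x_i$ be a critical point of $|\psi_i|^2$, and let $r>0$ be fixed. Assume that in $B(x_i,r)$ condition (S) holds, $|\psi_i|\le C/d(\cdot,x_i)$, and $\sup|\psi_i|\to\infty$. Then a subsequence has a single bubble at $x_i$.
\end{prop}

\begin{proof}
Let $K_i$ be the supremum. It is attained within distance $C/K_i$ of $x_i$. Dilate by $K_i$. By Lemmas~\ref{lem:limit} and~\ref{lem:liouville}, the limit is a translate of a bubble. Its squared length has a critical point at $0$, so it is centered there. Hence $\lambda_i\to0$ and $\lambda_iu_i(\lambda_i\,\cdot)\to U$ in $C^1_{\mathrm{loc}}$.

Choose $r'\le1$ such that the chart ball $B_{r'}$ lies in $B(x_i,r)$. Fix $R$ with $|z||U(z)|\le\varepsilon_0/2$ for $|z|\ge R$. Let $s_i\le r'$ be the largest number such that $|y||u_i|\le\varepsilon_0$ for $R\lambda_i\le|y|\le s_i$. Then $s_i/\lambda_i\to\infty$. By Lemma~\ref{lem:neck}, it suffices to show that $s_i$ stays away from zero.

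If $s_i\to0$, dilate by $1/s_i$. The limit $u$ satisfies $|u|\le C/|z|$ and $\max_{|z|=1}|u|=\varepsilon_0$. Lemma~\ref{lem:neck} applies to the dilated sequence with $s=1$, and gives $|u|\le C|z|^{1/2}$ on $B_1$. So $u$ is a bounded nonzero entire solution of index zero with $u(0)=0$. This contradicts Lemma~\ref{lem:liouville}, because bubbles have no zeros.
\end{proof}

\subsection{Expansion of the quadratic form}

Assume that there is a single bubble at $x_i$. For fixed $0<\rho\le s/4$ define
\[
\phi_i=a_i1_{B_\rho},\qquad
\N_i=\int_{B_\rho}\Bigl(|a_i+b_i|-|a_i|-\frac{(a_i,b_i)}{|a_i|}\Bigr)|a_i|^2 .
\]
By convexity of the norm, and since $2|a||a+b|\le|a|^2+|a+b|^2$,
\begin{equation}\label{eq:N}
0\le\N_i\le\frac12\int_{B_\rho}|a_i||b_i|^2 .
\end{equation}
Below, constants in $O(\rho)$ are independent of $\rho$ and $i$, while $o(1)\to0$ as $i\to\infty$ for fixed $\rho$.

\begin{prop}\label{prop:expansion}
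Assume in addition that $\nabla^2h_i$ converges uniformly on $B_s$. Then
\begin{gather}
Q(\phi_i)=-(12\pi\lambda_i)^2\bigl(\mu_{H_i}(x_i)+O(\rho)+o(1)\bigr)-\N_i,\label{eq:diag}\\
\|V\phi_i\|_1\le C\lambda_i,\qquad\int V\phi_i=12\pi\lambda_i\bigl(\zeta_i+O(\rho)+o(1)\bigr),\label{eq:charge}\\
\|\phi_i-\G(V\phi_i)\|_3\le C_\rho\lambda_i .\label{eq:residual}
\end{gather}
\end{prop}

\begin{proof}
We drop the index, and write $\mathcal E$ for any term of size $\lambda^2(O(\rho)+o(1))$. By \eqref{eq:single}, \eqref{eq:B} and the interior gradient estimate, on $B_{s/2}$ we have
\begin{equation}\label{eq:bounds}
|a|\le\frac{C\lambda}{\sigma^2},\quad|h-1|\le C\sigma^{3/2},\quad|b|+\bigl|V-|a|\bigr|\le C\sigma^{1/2},\quad|Bu|\le C(\lambda+\sigma^{5/2}).
\end{equation}
Since $\int_{\R^3}N(a)=12\pi\lambda\zeta$, this gives \eqref{eq:charge}.

\emph{Step 1: the nonlocal term.} Let $\Phi=\chi a+12\pi\lambda\Gr\zeta$. The difference $a'=a-12\pi\lambda\Gamma\zeta$ satisfies $|a'|+|y||\nabla a'|\le C\lambda^2|y|^{-2}\sigma^{-1}$. By \eqref{eq:Gr},
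\[
\DD\Phi=\chi N(a)+\nabla\chi\cdot a'+B(\chi a')=\chi N(a)+O(\lambda^2\sigma^{-1})1_{B_1}.
\]
Put $e=V\phi-\DD\Phi$. By \eqref{eq:bounds}, $\|e\|_{3/2}\le\lambda(C\rho^{1/2}+o(1))$. Since $\G(V\phi)=\Phi+\G e$, we obtain \eqref{eq:residual} from \eqref{eq:green}. We also obtain
\[
\int(V\phi,\G(V\phi))=2\int(V\phi,\Phi)-\int(\DD\Phi,\Phi)+\mathcal E .
\]
The H\"older continuity of $\Gr$ gives
\[
\int(V\phi,\Phi)=\int_{B_\rho}V|a|^2+(12\pi\lambda)^2m+\mathcal E,\qquad
\int(\DD\Phi,\Phi)=\int_{B_\rho}|a|^3+(12\pi\lambda)^2m+\mathcal E .
\]
Therefore
\begin{equation}\label{eq:step1}
Q(\phi)=-\int_{B_\rho}(V-|a|)|a|^2-(12\pi\lambda)^2m+\mathcal E .
\end{equation}
Write $V-|a|=(h-1)|u|+(|u|-|a|)$. Since $\int_{B_\rho}|h-1||b||a|^2=\mathcal E$, we have
\begin{equation}\label{eq:split}
\int_{B_\rho}(V-|a|)|a|^2=\N+\int_{B_\rho}(h-1)|a|^3+\int_{B_\rho}(N(a),b)+\mathcal E .
\end{equation}

\emph{Step 2: a Pohozaev-type identity.} Let $L_a=D-N'(a)$ and
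\[
w=\lambda\partial_\lambda a-a=\frac{3\lambda^2\zeta}{(\lambda^2+|y|^2)^{3/2}}-\frac{3\lambda^2}{\lambda^2+|y|^2}\,a .
\]
Since $L_a(\partial_\lambda a)=0$ and $L_aa=-N(a)$, we have
\[
L_aw=N(a),\qquad|w|\le\frac{C\lambda^2}{\sigma^3},\qquad(w,a)=-\frac{2\lambda^2}{\lambda^2+|y|^2}|a|^2 .
\]
With $\nu$ the outer normal, Green's formula gives
\[
\int_{B_\rho}(N(a),b)=\int_{B_\rho}(w,L_ab)+\int_{\partial B_\rho}(\nu\cdot w,b).
\]
On $\partial B_\rho$ we have $w=3\lambda^2\rho^{-3}\zeta+o(\lambda^2)$. So the boundary term equals $-3\lambda^2\rho^{-3}\int_{B_\rho}(\zeta,Db)+o(\lambda^2)$. By \eqref{eq:bounds} and the equation, $\int_{B_\rho}|Db|\le C\rho^4+o(1)$. Hence the boundary term is $\mathcal E$.

Since $N'$ is Lipschitz,
\[
L_ab=(h-1)N(a)+O\bigl(|b|^2+|h-1||a||b|+|Bu|\bigr)=(h-1)N(a)+O(\sigma).
\]
As $\int_{B_\rho}\sigma|w|=\mathcal E$, we conclude that
\[
\int_{B_\rho}(N(a),b)=-2\int_{B_\rho}(h-1)\frac{\lambda^2}{\lambda^2+|y|^2}|a|^3+\mathcal E .
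\]

\emph{Step 3: the coefficient.} By Step 2, the two integrals on the right of \eqref{eq:split} add up to
\[
\int_{B_\rho}(h-1)\frac{|y|^2-\lambda^2}{|y|^2+\lambda^2}|a|^3+\mathcal E
=\frac{\Delta h(0)}6\,108\pi\lambda^2\int_0^\infty\frac{r^4(r^2-1)}{(1+r^2)^4}\,dr+\mathcal E .
\]
Here the linear part of $h$ drops out by symmetry. The Taylor remainder contributes $o(\lambda^2)$, by the uniform convergence of the Hessians. The last integral is $\pi/8$, so the main term is
\[
\frac{9\pi^2}{4}\lambda^2\Delta h(0)=(12\pi\lambda)^2\,\frac{\Delta h(0)}{64}.
\]
Inserting this in \eqref{eq:split} and \eqref{eq:step1} proves \eqref{eq:diag}.
\end{proof}

Suppose that there are single bubbles at two points $x_i^j$, $x_i^l$ whose distance stays away from zero, and that $\rho$ is small. The corresponding test spinors have disjoint supports. By \eqref{eq:charge} and \eqref{eq:green}, for fixed quaternions $q,q'$,
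\begin{equation}\label{eq:offdiag}
Q(\phi_i^jq,\phi_i^lq')=-(12\pi)^2\lambda_i^j\lambda_i^l\Bigl(\bigl(\zeta_i^jq,\,G(x_i^j,x_i^l)\zeta_i^lq'\bigr)+O(\rho)+o(1)\Bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:liouville}}\label{s:one}

\subsection{Selection of concentration points}

Two distinct critical points $y,z$ of $|\psi|^2$ form a \emph{separated pair} if
\[
d(y,z)\min\{|\psi(y)|,|\psi(z)|\}\ge1 .
\]
This notion is invariant under dilations. The distance to the empty set is taken to be $+\infty$.

\begin{lem}\label{lem:select}
There is $C=C(M,g,A)$ with the following property. Let $\psi$ be a solution on some $X_t$ that satisfies (S) in a neighborhood of a compact set $K$. Then there is a finite set $T\subset K$ of critical points of $|\psi|^2$, any two of which form a separated pair, such that
\begin{equation}\label{eq:select}
|\psi(x)|\min\{d(x,T),\,d(x,X_t\setminus K),\,1\}\le C\qquad\text{on }K .
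\end{equation}
\end{lem}

\begin{proof}
Start with $T=\varnothing$. As long as there are critical points $z\in K$ with $\psi(z)\ne0$ and $d(z,T)|\psi(z)|\ge1$, add to $T$ one at which $|\psi|$ is largest. The values of $|\psi|$ at the chosen points do not increase, so any two of them form a separated pair. The process stops because $\psi$ is bounded on $K$.

Suppose that the maximum of the left side of \eqref{eq:select} tends to infinity along a sequence of solutions, and let $x_i$ attain it. The minimum in \eqref{eq:select} is a $1$-Lipschitz function; call its value at $x_i$ $\delta_i$. Then $|\psi_i|\le2|\psi_i(x_i)|$ on $B(x_i,\delta_i/2)$. After dilation by $|\psi_i(x_i)|$, the solutions converge to a translate of a bubble, by Lemmas~\ref{lem:limit} and~\ref{lem:liouville}. Its strict maximum yields critical points $z_i\in K_i$ with $d(z_i,T_i)|\psi_i(z_i)|\to\infty$. Then the process could not have stopped.
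\end{proof}

\subsection{Exclusion of close pairs}

\begin{prop}\label{prop:pairs}
There is $\ell=\ell(M,g,A)$ with the following property. If a solution on $X_t$ has a separated pair $y,z$ at distance $d$ and satisfies (S) in $B(y,\ell d)$, then $td\ge1/\ell$.
\end{prop}

\begin{proof}
Suppose that the statement fails with $\ell=2i$ for every $i$. If $B(y,id)$ contains a separated pair at distance less than $d/2$, pass to that pair, and repeat. All the balls that occur lie in the original ball $B(y,2id)$. There $\psi$ is bounded, so the procedure ends. After a dilation we obtain solutions $\psi_i$ on $X_{t_i}$, with $t_i\to0$, and separated pairs $y_i,z_i$ at distance $1$. In $B(y_i,i)$, condition (S) holds and every separated pair has distance at least $\frac12$.

Let $T_i$ be given by Lemma~\ref{lem:select} for the closed ball of radius $i/2$ about $y_i$. In the adapted chart at $y_i$, the sets $T_i$ converge locally to a set $Z$ whose points are at least $\frac12$ apart. We apply \eqref{eq:select}, Proposition~\ref{prop:isolated} and a diagonal argument. At each $p\in Z$, either $u_i$ is bounded near $p$, or there is a single bubble at the point of $T_i$ converging to $p$. In the second case we call $p$ a blow-up point.

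By Lemma~\ref{lem:limit} and \eqref{eq:single}, $u_i$ converges to an entire solution $u$ of index zero that vanishes at all blow-up points. By \eqref{eq:select}, $u$ is bounded at distance at least $\frac18$ from $Z$. So Lemma~\ref{lem:liouville} shows that $u$ is either zero or a translate of a bubble.

If $u$ is a translate of a bubble, there are no blow-up points, and the convergence is in $C^1_{\mathrm{loc}}(\R^3)$. Then $y_i$ and $z_i$ converge to two distinct critical points of $|u|^2$. But $|u|^2$ has only one.

If $u=0$, both limits are blow-up points, because $|\psi_i|\ge1$ at $y_i$ and $z_i$. We thus have single bubbles at points $x_i^1,x_i^2$ whose distance tends to $1$. Since $t_i\to0$, the Hessians $\nabla^2h_i$ and the values $\mu_{H_i}(x_i^j)$ tend to zero, and $|G(x_i^1,x_i^2)\zeta_i^2|\to1/(4\pi)$. Choose a unit quaternion $q$ such that, along a subsequence, $(\zeta_i^1,G(x_i^1,x_i^2)\zeta_i^2q)\to1/(4\pi)$. Put
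\[
\varphi_i=\frac{\phi_i^1}{12\pi\lambda_i^1}+\frac{\phi_i^2q}{12\pi\lambda_i^2}.
\]
By \eqref{eq:diag}, \eqref{eq:offdiag} and the sign $\N_i^j\ge0$,
\[
\limsup_{i\to\infty}Q(\varphi_i)\le-\frac1{2\pi}+C\rho .
\]
By \eqref{eq:charge} and (S), however, $Q(\varphi_i)\ge-Ct_i^2\to0$. For small $\rho$ this is a contradiction.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:liouville}]
Proposition~\ref{prop:pairs} with $t=0$ shows that $\psi$ has no separated pair. So for $K=\overline B_R$, the set $T$ in Lemma~\ref{lem:select} has at most one point. Let $C$ be the constant of that lemma, and suppose that $|\psi(y)|>C$ at some point $y$. For all large $R$, the point of $T$ then lies in $B_1(y)$. Hence $|\psi|\le C$ outside $B_2(y)$. In either case $\psi$ is bounded, and Lemma~\ref{lem:liouville} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:apriori}}\label{s:two}

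\begin{prop}\label{prop:structure}
Let $\psi_i$ be solutions on $M$ with $H_i\in\mathcal H_A$ that satisfy (S) in an open set $\Omega$, and let $K\subset\Omega$ be compact. Along a subsequence, there are single bubbles at points $x_i^1,\dots,x_i^k$, $k\ge0$, which converge to distinct points $p_1,\dots,p_k\in K$. Moreover, $\psi_i$ is locally uniformly bounded near every other point of $K$, and \eqref{eq:profile} holds on $K$ with a constant independent of $i$.
\end{prop}

\begin{proof}
Choose a compact neighborhood $K'\subset\Omega$ of $K$. By Proposition~\ref{prop:pairs} with $t=1$, the distances of separated pairs in $K'$ are bounded below. So the sets $T_i$ of Lemma~\ref{lem:select} for $K'$ have bounded cardinality, and their points converge to distinct limits. By \eqref{eq:select}, $\psi_i$ is bounded near every point of $K$ that is not such a limit. Near a limit in $K$, either $\psi_i$ is bounded or Proposition~\ref{prop:isolated} gives a single bubble.

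In the latter case $\bigl||u_i|-|a_i|\bigr|\le C$ by \eqref{eq:single}. Passing from the adapted chart back to $g$ changes lengths and distances by factors $1+O(|y|^2)$, and $|y|^2|a_i|\le3\lambda_i$. This proves \eqref{eq:profile}.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:apriori}]
(i) If \eqref{eq:profile} failed with $C=i$ and $\delta=1/i$ for a sequence of solutions, we would contradict Proposition~\ref{prop:structure} with $K=\Omega=M$. The number $k$ is bounded in terms of $\delta$, and each term of the sum is bounded in $L^3$. This gives the bound on the mass.

(ii) Call a point $p$ bad if, for all $r$ and $A'$, condition (S) with constant $A'$ fails in $B(p,r)$ for infinitely many $i$. If $p$ is bad, pass to a subsequence for which there are spinors $\varphi_i$ supported in $B(p,1/i)$ with $\|V_i\varphi_i\|_1=1$ and $Q(\varphi_i)\le-i$. Repeat this as long as the current subsequence has a further bad point.

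Suppose that we obtain $J+1$ points. By \eqref{eq:green} and \eqref{eq:quat}, the corresponding spinors satisfy
\[
Q\Bigl(\sum_j\varphi_i^jq_j\Bigr)\le-(i-C)\sum_j|q_j|^2 .
\]
The index would then exceed $J$. So the process stops with a set $F$ of at most $J$ points. Every point outside $F$ has a neighborhood in which (S) holds, with a fixed constant, for all large $i$. Proposition~\ref{prop:structure} applies to every subsequence there, and a finite covering completes the proof.
\end{proof}

\begin{rem}\label{rem:LT}
For $n=3$, the blow-up sequences of \cite[Theorem~1.1]{LT} have index zero for large $i$. Indeed, that theorem shows that the rescaled weights $V_i$ converge in $L^3(\R^3)$ to the weight of a bubble. The operator $V^{1/2}\G V^{1/2}$ depends continuously in norm on $V\in L^3$. For a bubble, its largest eigenvalue is $1$ and has quaternionic multiplicity one. Since $1$ is an eigenvalue for every $i$, there is eventually no larger one.
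\end{rem}

\section{Proof of Theorem~\ref{thm:blowup}}\label{s:three}

Apply Proposition~\ref{prop:structure} with $K=\Omega=M$, and let $S=\{p_1,\dots,p_k\}$. The limit $\psi_0$ is bounded, so it solves \eqref{eq:main} on $M$. Part (i) and the identities $\nabla H(p_j)=0$ and $\psi_0(p_j)=0$ follow from \eqref{eq:single}. Proposition~\ref{prop:expansion} applies at each $x_i^j$, and we may assume that $\zeta_i^j\to\zeta^j$.

\subsection{Nonnegativity of the matrix}

Given $z_j=\zeta^jq_j\in\Sigma_{p_j}M$, put $\varphi_i=\sum_j\phi_i^jq_j/(12\pi\lambda_i^j)$. By \eqref{eq:diag} and \eqref{eq:offdiag},
\begin{equation}\label{eq:matrix}
0\le Q(\varphi_i)=(\M z,z)-\sum_j\frac{|q_j|^2\N_i^j}{(12\pi\lambda_i^j)^2}+O(\rho)+o(1).
\end{equation}
Letting $i\to\infty$ and then $\rho\to0$ gives $\M\ge0$.

For fixed $\rho$, \eqref{eq:matrix} also shows that $\N_i^j\le C(\lambda_i^j)^2$. Let $u_0$ be the limit of $u_i$ in the chart at $p_j$, and write $\omega=y/|y|$. For $y\ne0$ we have $a_i/|a_i|\to-\omega\cdot\zeta^j$ and $|a_i|/\lambda_i^j\to3|y|^{-2}$. By Fatou's lemma,
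\[
\int_{B_\rho}\frac{|u_0|+(\omega\cdot\zeta^j,u_0)}{|y|^4}\,dy<\infty .
\]
Write $u_0=u_1+O(|y|^{3/2})$ with $u_1$ linear. The equation at the origin gives $Du_1=0$, so $\int_{\mathbb S^2}(\omega\cdot\zeta^j,u_1)=0$. The integral above would thus diverge logarithmically unless $u_1=0$. This completes the proof of (ii).

\subsection{Nonzero weak limit}

Assume that $\psi_0\not\equiv0$, and that $\M z=0$. Let $\varphi$ be a continuous spinor with compact support in $M\setminus S$. Apply $Q\ge0$ to $\varphi_i+\tau\varphi$, with $\tau\in\R$, and use \eqref{eq:matrix} and \eqref{eq:charge}. In the limit $i\to\infty$, $\rho\to0$ we get
\[
0\le-2\tau\int_MH|\psi_0|\Bigl(\varphi,\sum_jG(\cdot,p_j)z_j\Bigr)+C\tau^2 .
\]
So the linear term vanishes for every $\varphi$. Hence $\sum_jG(\cdot,p_j)z_j$ vanishes on the nonempty open set $\{\psi_0\ne0\}$. This spinor is harmonic on the connected manifold $M\setminus S$, so it vanishes identically by unique continuation. Its poles then give $z=0$. Thus $\M$ is nonsingular.

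\subsection{Zero weak limit}

Assume that $\psi_0\equiv0$. We drop the index $i$, fix $\rho$, and put
\[
\lambda=\max_j\lambda^j,\qquad H^j=H_i(x_i^j),\qquad\psi'=\psi-\sum_j\phi^j/H^j .
\]
In the $j$-th chart, $\psi'=b^j/H^j$ on $B_\rho$. The spinors $\psi'$ are uniformly bounded and tend to zero almost everywhere, so $\|\psi'\|_3\to0$. Since $|a^j||b^j|\le C\lambda^j|y|^{-3/2}$, dominated convergence gives
\begin{equation}\label{eq:Vpsi}
\|V\psi'\|_{3/2}\le C\|\psi'\|_3^2+C\sum_j\bigl\||a^j||b^j|\bigr\|_{L^{3/2}(B_\rho)}\le C\|\psi'\|_3^2+o(\lambda).
\end{equation}
From $\psi=\G(V\psi)$ we obtain
\[
\psi'=\G(V\psi')-\sum_j\bigl(\phi^j-\G(V\phi^j)\bigr)/H^j .
\]
By \eqref{eq:green}, \eqref{eq:residual} and \eqref{eq:Vpsi}, $\|\psi'\|_3\le C_\rho\lambda+C\|\psi'\|_3^2$. It follows that $\|\psi'\|_3\le2C_\rho\lambda$, and then that $\|V\psi'\|_{3/2}=o(\lambda)$. Using \eqref{eq:residual} again, for every quaternion $q$,
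\begin{equation}\label{eq:cross}
Q(\psi',\phi^jq)=\int\bigl(V\psi',(\phi^j-\G(V\phi^j))q\bigr)=o(\lambda^j\lambda).
\end{equation}

Next we split the integral in \eqref{eq:N} at $|y|=r:=\lambda^{2/3}$. Inside we use \eqref{eq:single}, and outside H\"older's inequality. This gives
\begin{equation}\label{eq:Nsmall}
\N^j\le C\lambda^j\int_{B_\rho}\frac{|b^j|^2}{|y|^2}\le C\lambda^j\bigl(r^2+r^{-1}\|\psi'\|_3^2\bigr)=o(\lambda^j\lambda).
\end{equation}

Let $z_l=\lim\lambda^l\zeta^l/(\lambda H^l)$. Then $z\ne0$, and $z$ does not depend on $\rho$. Expand the identity $Q(\psi,\phi^jq)=0$ and divide by $(12\pi)^2\lambda^j\lambda$. By \eqref{eq:quat}, \eqref{eq:diag}, \eqref{eq:offdiag}, \eqref{eq:cross} and \eqref{eq:Nsmall}, the limit is
\[
\bigl((\M z)_j,\zeta^jq\bigr)=O(\rho).
\]
Since $j$, $q$ and $\rho$ are arbitrary, $\M z=0$. This completes the proof of Theorem~\ref{thm:blowup}.

\subsection{Compactness}

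\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:compact}]
(i) Otherwise Theorem~\ref{thm:blowup} gives a critical point $p_1$ of $H$ with $-\mu_H(p_1)\ge0$.

(ii) The diagonal entries of $\M\ge0$ are nonpositive, so $\M=0$. Since $G(p,q)\ne0$ on $\mathbb S^3$, we have $k=1$. Since $\M$ is singular, $\psi_0\equiv0$.

(iii) Suppose that there are $\widehat H_l\to H$ in $C^2$, as in the statement, each with an unbounded sequence of solutions of index zero. Apply Theorem~\ref{thm:blowup} for fixed $l$. Either $k\ge2$, or $k=1$ and $\M$ is nonsingular, so that $\psi_0\not\equiv0$. In the second case, $\psi_0=\G(\widehat H_l|\psi_0|\psi_0)$ and \eqref{eq:green} give $\int\widehat H_l^3|\psi_0|^3\ge c$ with an absolute constant $c>0$.

In both cases, the limit of $\int V^3$ is at least $E_0+\min\{E_0,c\}$. A diagonal sequence then blows up, has coefficients converging to $H$, and satisfies $\liminf\int V^3>E_0$. This contradicts (ii).
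\end{proof}

\end{document}
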